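\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\RR}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bp}{(\mathrm B_{X^*})_+}
\newcommand{\Cph}{\mathrm C_{\mathrm{ph}}}
\newcommand{\ct}{\mathcal C}
\newcommand{\fac}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Free $p$-convex Banach lattices]{An elementary realisation of free $p$-convex Banach lattices over pre-ordered Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B42; Secondary 46A40, 47B60}
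\keywords{Pre-ordered Banach space, free Banach lattice, $p$-convexity}

\begin{abstract}
De Jeu and Jiang showed that, for $1\leq p\leq\infty$, the free $p$-convex Banach lattice with constant 1 over a pre-ordered Banach space is an explicitly normed lattice of functions on the positive part of the dual unit ball. We prove this with one application of the Hahn--Banach theorem and one differentiation of a scalar inequality. The proof uses no factorisation theorem, no measure theory, and no free vector lattice, and it does not assume that the free object exists.

The existence of free Banach lattices of arbitrary convexity type, and the criterion for the canonical map to be a bipositive embedding, are then recovered by short arguments.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

\noindent Free Banach lattices were first studied over sets, by de Pagter and Wickstead \cite{dPW}, and then over Banach spaces, by Avil\'es, Rodr\'{\i}guez, and Tradacete \cite{ART}. Their $p$-convex versions are due to Jard\'on-S\'anchez, Laustsen, Taylor, Tradacete, and Troitsky \cite{JLTTT}. Much of the theory, for which see \cite{OTTT}, rests on a description of these spaces as function lattices with an explicit norm. De Jeu and Jiang extended this description to a Banach space $X$ that is pre-ordered by an arbitrary wedge $X_+$; see \cite[Theorems~6.3 and~6.9]{dJJ}. The functions are then defined on the positive part of the dual unit ball, and the earlier results are the case $X_+=\{0\}$.

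Our purpose is to give a simpler proof of this realisation theorem, which is Theorem~\ref{res:realisation} below. For $1<p<\infty$, the proofs that we know of all pass through $\mathrm L_p$-spaces, even when $X_+=\{0\}$. In \cite{dJJ}, which builds on the proof of \cite[Theorem~6.1]{JLTTT}, a $p$-convex lattice is mapped into an $\mathrm L_1$-space by Kakutani's theorem, and from there into an $\mathrm L_p$-space by the Maurey--Nikishin factorisation theorem. A partition of the measure space then leads to $\ell_p^n$. The free object is constructed beforehand from a free vector lattice, and $p=\infty$ is treated with the representation theorem for AM-spaces. For $X_+=\{0\}$, Garc\'{\i}a-S\'anchez, Leung, Taylor, and Tradacete \cite{GLTT} have another proof, which combines Maurey's factorisation theorem with an approximation by conditional expectations.

We go from the $p$-convex lattice to $\ell_p^n$ directly. The closest earlier argument is that for $p=1$ and $X_+=\{0\}$ in \cite[Section~2]{ART}, where the Riesz--Kantorovich formula splits a positive functional into pieces, one for each term of a finite supremum. For $p=1$, our estimate is essentially that one. The point of the present paper is that, if the functional is norming, \emph{the same pieces work for every $p$} after an explicit rescaling. This is seen by perturbing the supremum and comparing first-order terms. The general idea of obtaining a domination inequality by perturbing an extremal element is not new; it is familiar from Pisier's work on factorisation \cite{Pisier}.

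The contents are as follows.

Section~\ref{sec:preliminaries} fixes the notation and states the three textbook facts on which the proof depends.

Section~\ref{sec:convexity} constructs the positive contraction into $\ell_p^n$.

Section~\ref{sec:realisation} derives the realisation theorem. A single inequality shows both that the factoring homomorphism is well defined and that it is contractive, which is why free vector lattices are not needed.

Section~\ref{sec:types} is a supplement. It recovers the existence and embedding theorems of \cite{dJJ} for arbitrary convexity types from the case $p=1$.

\section{Preliminaries}\label{sec:preliminaries}

\noindent We work over the real numbers and use the terminology of \cite{dJJ}.

A \emph{pre-ordered Banach space} $(X,X_+)$ is a Banach space $X$ with a \emph{wedge} $X_+$, that is, a non-empty subset that is closed under sums and non-negative multiples. The wedge need not be closed, and $X_+\cap-X_+$ may be non-zero. A linear map from $X$ into a Banach lattice is \emph{positive} if it sends $X_+$ into the positive cone. We write $\Bp$ for the set of positive functionals on $X$ of norm at most 1, with the weak$^*$-topology. The continuous positively homogeneous real functions on it form the vector lattice $\Cph(\Bp)$. It contains the evaluations $\delta_x\colon x^*\mapsto x^*(x)$ for $x\in X$.

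We use the following standard facts.

\begin{enumerate}
\item[(A)] (Hahn--Banach) If $N$ is a sublinear functional on a vector space and $v$ is a point of that space, then some linear functional is dominated by $N$ and equals $N(v)$ at $v$.
\item[(B)] Every element of the vector sublattice generated by a linear subspace $V$ of a vector lattice has the form $\bigvee_{k=1}^m\bigwedge_{l=1}^n v_{kl}$ with $v_{kl}\in V$. This follows from the distributive laws; see \cite[Section~4.1, Exercise~8]{AB}.
\item[(C)] (Functional calculus) Let $\mathcal H_n$ be the vector lattice of continuous positively homogeneous real functions on $\RR^n$. For $y_1,\dotsc,y_n$ in a Banach lattice $F$, there is a unique vector lattice homomorphism $h\mapsto h(y_1,\dotsc,y_n)$ from $\mathcal H_n$ into $F$ that sends the coordinate functions to $y_1,\dotsc,y_n$; see \cite[Theorem~1.d.1]{LT}.
\end{enumerate}

By (C), inequalities in $\mathcal H_n$ remain valid in $F$. By its uniqueness, the calculus commutes with vector lattice homomorphisms. In particular, it is computed pointwise in a Banach lattice of functions with pointwise lattice operations.

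Let $1\leq p\leq\infty$ and $M\geq1$. A Banach lattice $F$ is \emph{$p$-convex with constant $M$} if
\begin{equation}\label{eq:p-convex}
\Big\lVert\Big(\sum_{i=1}^n\abs{y_i}^p\Big)^{1/p}\Big\rVert\leq M\Big(\sum_{i=1}^n\norm{y_i}^p\Big)^{1/p}
\end{equation}
for all $n$ and $y_1,\dotsc,y_n\in F$, with suprema in place of the $p$-sums when $p=\infty$. For $p=M=1$, this holds in every Banach lattice. We set $1/\infty=0$.

\begin{definition}\label{def:free}
Let $\mathcal K$ be a class of Banach lattices, let $E\in\mathcal K$, and let $j\colon X\to E$ be a positive contraction. The pair $(j,E)$ is \emph{free in $\mathcal K$ over $(X,X_+)$} if every positive contraction $\varphi\colon X\to F$ with $F\in\mathcal K$ equals $\fac\varphi\circ j$ for exactly one contractive vector lattice homomorphism $\fac\varphi\colon E\to F$.
\end{definition}

Such a pair is unique up to an isometric vector lattice isomorphism.

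\section{Convexity}\label{sec:convexity}

\noindent This section contains the main step: in a $p$-convex Banach lattice with constant 1, the norm of a positive supremum of $m$ elements can be computed in $\ell_p^m$, with one coordinate for each of these elements.

\begin{proposition}\label{res:key}
Let $1\leq p\leq\infty$, and let $F$ be a $p$-convex Banach lattice with constant $1$. Suppose that $u_1,\dotsc,u_m\in F$ and that $u\coloneqq\bigvee_{k=1}^m u_k\geq0$. Then there is a positive contraction $\psi=(\psi_1,\dotsc,\psi_m)\colon F\to\ell_p^m$ such that
\[
\norm{\psi(u)}=\norm{u}\qquad\text{and}\qquad\psi_k(u)=\psi_k(u_k)\quad\text{for }k=1,\dotsc,m.
\]
\end{proposition}

\begin{proof}
We may suppose that $\norm u=1$. Apply (A) to the sublinear functional $(y_1,\dotsc,y_m)\mapsto\norm{\bigvee_k y_k^+}$ on $F^m$ at the point $(u_1,\dotsc,u_m)$. This gives linear functionals $y_1^*,\dotsc,y_m^*$ on $F$ with
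\[
\sum_k y_k^*(u_k)=1\qquad\text{and}\qquad\sum_k y_k^*(y_k)\leq\Big\lVert\bigvee_k y_k^+\Big\rVert\quad\text{for }y_1,\dotsc,y_m\in F.
\]
Taking one $y_k$ negative and the others zero shows that each $y_k^*$ is positive. Taking all $y_k$ equal shows that
\begin{equation}\label{eq:sum}
\sum_k y_k^*(y)\leq\norm y\quad\text{for }y\in F.
\end{equation}
Set $a_k\coloneqq y_k^*(u)\geq0$. Since $y_k^*(u_k)\leq a_k$ and $\sum_k a_k\leq1=\sum_k y_k^*(u_k)$, we have $y_k^*(u_k)=a_k$ for all $k$, and $\sum_k a_k=1$.

Let $I\coloneqq\{k:a_k>0\}$, and define
\[
\psi_k\coloneqq a_k^{1/p-1}\,y_k^*\quad\text{for }k\in I,\qquad\psi_k\coloneqq0\quad\text{for }k\notin I.
\]
Then $\psi$ is positive and $\psi_k(u)=\psi_k(u_k)=a_k^{1/p}$ for $k\in I$, so that $\norm{\psi(u)}=1$. To see that $\psi$ is contractive, take $y\in F$ with $\norm y\leq1$, and set $b_k\coloneqq\abs{y_k^*(y)}$.

If $p=\infty$, then \eqref{eq:sum} and \eqref{eq:p-convex} give
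\[
\sum_k\max(a_k,b_k)\leq\sum_k y_k^*(u\vee\abs y)\leq\big\lVert u\vee\abs y\big\rVert\leq1=\sum_k a_k.
\]
Hence $b_k\leq a_k$ for all $k$, so that $\norm{\psi(y)}\leq1$.

If $p<\infty$, take $t\geq0$ and set $w\coloneqq(\abs u^p+\abs{t^{1/p}y}^p)^{1/p}$. By H\"older's inequality and (C), we have $\alpha u+\beta t^{1/p}y\leq w$ for all $(\alpha,\beta)$ in the unit ball of the dual of $\ell_p^2$. Applying $y_k^*$ and maximising over $(\alpha,\beta)$ yields $(a_k^p+tb_k^p)^{1/p}\leq y_k^*(w)$. Thus \eqref{eq:sum} and \eqref{eq:p-convex} give
\[
\sum_{k\in I}(a_k^p+tb_k^p)^{1/p}\leq\norm w\leq(1+t)^{1/p}.
\]
The two outer expressions both equal 1 at $t=0$. Comparing their right derivatives at that point, we find that
\[
\norm{\psi(y)}^p=\sum_{k\in I}a_k^{1-p}b_k^p\leq1.\qedhere
\]
\end{proof}

\section{Realisation of the free $p$-convex Banach lattice as a function lattice}\label{sec:realisation}

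\noindent Fix a pre-ordered Banach space $(X,X_+)$ and $1\leq p\leq\infty$. We first introduce the function lattice of \cite{dJJ} and then verify its universal property.

Call a tuple $(x_1^*,\dotsc,x_n^*)$ in $\Bp$ \emph{admissible} if $\norm{(x_i^*(x))_{i}}_{\ell_p^n}\leq\norm x$ for all $x\in X$. These are precisely the tuples of coordinates of the positive contractions from $X$ into $\ell_p^n$. For $f\in\Cph(\Bp)$, set
\begin{equation}\label{eq:norm}
\norm f_p\coloneqq\sup\Big\{\big\lVert(f(x_i^*))_{i}\big\rVert_{\ell_p^n}:n\geq1,\ (x_1^*,\dotsc,x_n^*)\text{ is admissible}\Big\},
\end{equation}
and let $\Cph^p(\Bp)$ consist of those $f$ for which this is finite. Every one-element tuple is admissible, so $\norm{\,\cdot\,}_p$ dominates the maximum norm. For $p=\infty$, the two are equal.

\begin{lemma}\label{res:routine}
The space $\Cph^p(\Bp)$ is a $p$-convex Banach lattice with constant $1$, and $x\mapsto\delta_x$ is a positive contraction from $X$ into it.
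\end{lemma}

\begin{proof}
It is immediate that \eqref{eq:norm} is a lattice norm, that $\norm{\delta_x}_p\leq\norm x$, and that $\delta_x\geq0$ for $x\in X_+$. A Cauchy sequence $(f_r)$ converges uniformly to some $f\in\Cph(\Bp)$, and $\norm{f-f_r}_p\leq\liminf_s\norm{f_s-f_r}_p$. This gives completeness. For $p<\infty$, finitely many functions $f_r$, and an admissible tuple, we have $\sum_i\sum_r\abs{f_r(x_i^*)}^p\leq\sum_r\norm{f_r}_p^p$. As the functional calculus is pointwise, this gives \eqref{eq:p-convex} with $M=1$. For $p=\infty$, that inequality is clear.
\end{proof}

\begin{theorem}[de Jeu and Jiang]\label{res:realisation}
Let $(X,X_+)$ be a pre-ordered Banach space, and let $1\leq p\leq\infty$. Write $E_p$ for the closed vector sublattice of $\Cph^p(\Bp)$ generated by the $\delta_x$, and set $j(x)\coloneqq\delta_x$ for $x\in X$. Then $(j,E_p)$ is free over $(X,X_+)$ in the class of $p$-convex Banach lattices with constant~$1$.
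\end{theorem}

\begin{proof}
By Lemma~\ref{res:routine}, $E_p$ is in the class and $j$ is a positive contraction. Let $F$ be in the class, and let $\varphi\colon X\to F$ be a positive contraction. Let $G$ be the vector sublattice of $E_p\times F$ generated by the linear subspace $\{(\delta_x,\varphi(x)):x\in X\}$. We claim that
\begin{equation}\label{eq:graph}
\norm u\leq\norm f_p\quad\text{for all }(f,u)\in G.
\end{equation}

Since $(\abs f,\abs u)\in G$, we may suppose that $f$ and $u$ are positive. By (B), there are $x_{kl}\in X$ such that
\[
f=\bigvee_{k=1}^m\bigwedge_{l=1}^n\delta_{x_{kl}}\qquad\text{and}\qquad u=\bigvee_{k=1}^m u_k,\quad\text{where }u_k\coloneqq\bigwedge_{l=1}^n\varphi(x_{kl}).
\]
Take $\psi$ as in Proposition~\ref{res:key}, and set $x_k^*\coloneqq\psi_k\circ\varphi$. The tuple $(x_1^*,\dotsc,x_m^*)$ is admissible, because $\psi\circ\varphi$ is a positive contraction. The positivity of $\psi_k$ gives
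\[
0\leq\psi_k(u)=\psi_k(u_k)\leq\min_l x_k^*(x_{kl})\leq f(x_k^*).
\]
Consequently,
\begin{equation}\label{eq:attained}
\norm u=\norm{\psi(u)}\leq\big\lVert(f(x_k^*))_{k}\big\rVert_{\ell_p^m}\leq\norm f_p,
\end{equation}
and the claim is proved.

By \eqref{eq:graph}, $(0,u)\in G$ implies that $u=0$. Hence the vector sublattice $G$ is the graph of a vector lattice homomorphism, which is contractive by \eqref{eq:graph}. Its domain is a vector sublattice containing $j(X)$, and is therefore dense in $E_p$. Its continuous extension is a contractive vector lattice homomorphism $\fac\varphi\colon E_p\to F$ with $\fac\varphi\circ j=\varphi$. There is only one such map, since $j(X)$ generates $E_p$ as a Banach lattice.
\end{proof}

\begin{remark}
If $\varphi\colon X\to\ell_p^n$ is a positive contraction with coordinates $x_i^*$, then $\fac\varphi(f)=(f(x_i^*))_i$ by uniqueness. So \eqref{eq:norm} is the norm formula of \cite[Theorem~6.8]{dJJ}. Furthermore, \eqref{eq:attained} with $\varphi=j$ shows that, for a positive $f=\bigvee_{k=1}^m\bigwedge_{l=1}^n\delta_{x_{kl}}$, the supremum in \eqref{eq:norm} is attained at a tuple of length $m$.
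\end{remark}

\begin{remark}
The version with constants in \cite[Remark~6.1]{dJJ} follows as usual. Let $p<\infty$, let $F$ be $p$-convex with constant $M$, and let $T\colon X\to F$ be bounded and positive. We use the classical renorming (compare \cite[Proposition~1.d.8]{LT})
\[
\norm y'\coloneqq\inf\Big\{\Big(\sum_{i=1}^n\norm{y_i}^p\Big)^{1/p}:n\geq1,\ \abs y\leq\Big(\sum_{i=1}^n\abs{y_i}^p\Big)^{1/p}\Big\}.
\]
This is homogeneous and monotone in $\abs y$, and $\norm y'\leq\norm y\leq M\norm y'$. Concatenating families shows that it satisfies \eqref{eq:p-convex} with constant 1. The triangle inequality for non-zero $y$ and $z$ then follows from $\abs{y+z}\leq(\lambda^{1-p}\abs y^p+(1-\lambda)^{1-p}\abs z^p)^{1/p}$ with $\lambda=\norm y'/(\norm y'+\norm z')$. After scaling $T$, Theorem~\ref{res:realisation} for $(F,\norm{\,\cdot\,}')$ gives a vector lattice homomorphism $\fac T\colon E_p\to F$ with $\fac T\circ j=T$ and $\norm T\leq\norm{\fac T}\leq M\norm T$. It is unique, as positive maps between Banach lattices are continuous.
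\end{remark}

\section{Free Banach lattices of arbitrary convexity type}\label{sec:types}

\noindent The proof of the realisation theorem is complete. We now show that the existence and embedding results of \cite[Section~5]{dJJ}, which precede the realisation in that paper, can be obtained after it.

A \emph{convexity type} $\ct$ in the sense of \cite{dJJ} amounts to a set of requirements of the form
\[
\norm{c_1(y_1,\dotsc,y_n)}\leq c_2(\norm{y_1},\dotsc,\norm{y_n})\quad\text{if }a(y_1,\dotsc,y_n)\leq0\text{ for all }a\in A.
\]
Here $A\subseteq\mathcal H_n$, $c_1\in\mathcal H_n$, and $c_2\colon\RR_+^n\to\RR$ is increasing with $c_2(0)=0$. A Banach lattice meeting all requirements is \emph{$\ct$-convex}. As in \cite{dJJ}, we suppose that $\RR$ is $\ct$-convex. The property passes to closed vector sublattices. It also passes to $\ell_\infty$-sums, because the functional calculus is coordinatewise there and each $c_2$ is increasing.

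The next result is \cite[Proposition~5.6]{dJJ}. The argument is the usual one with a maximal seminorm, as in \cite{Troitsky} and \cite[Theorem~3.3]{JLTTT}, phrased with $\ell_\infty$-sums as in \cite[Section~2.2]{GLTT}.

\begin{proposition}\label{res:existence}
There is a pair $(j_\ct,E_\ct)$ that is free over $(X,X_+)$ in the class of $\ct$-convex Banach lattices.
\end{proposition}

\begin{proof}
By Theorem~\ref{res:realisation} with $p=1$, each positive contraction $\varphi$ from $X$ into a $\ct$-convex Banach lattice gives a seminorm $f\mapsto\norm{\fac\varphi(f)}$ on $E_1$. These seminorms form a set. Choose one $\varphi_i\colon X\to F_i$ for each of them, and let $\pi\coloneqq(\fac{\varphi_i})_i$ map $E_1$ into the $\ell_\infty$-sum of the $F_i$. The closure $E_\ct$ of $\pi(E_1)$ is $\ct$-convex, and $j_\ct\coloneqq\pi\circ j$ is a positive contraction. For every $\varphi$ as above, we have $\norm{\fac\varphi(f)}\leq\norm{\pi(f)}$. Hence $\pi(f)\mapsto\fac\varphi(f)$ is well defined and extends to the required contractive vector lattice homomorphism on $E_\ct$. It is unique because $j_\ct(X)$ generates $E_\ct$.
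\end{proof}

The properties of $j_\ct$ follow from one identity. It involves the sublinear functional $d(x)\coloneqq\inf_{z\in X_+}\norm{x-z}$; the map $x\mapsto d(-x)$ is known as the canonical half-norm \cite{ACK}.

\begin{lemma}\label{res:distance}
For $x\in X$, we have $\norm{j_\ct(x)^-}=d(x)$.
\end{lemma}

\begin{proof}
For $z\in X_+$, we have $j_\ct(x)^-\leq\abs{j_\ct(x-z)}$. Hence $\norm{j_\ct(x)^-}\leq d(x)$. By (A), there is a linear functional $x^*$ such that $-x^*\leq d$, with equality at $x$. As $d$ vanishes on $X_+$ and is dominated by the norm, $x^*\in\Bp$. Its factoring homomorphism $\fac{x^*}\colon E_\ct\to\RR$ gives $d(x)=\fac{x^*}(-j_\ct(x))\leq\fac{x^*}(j_\ct(x)^-)\leq\norm{j_\ct(x)^-}$.
\end{proof}

The map $j_\ct$ is \emph{bipositive} if $j_\ct(x)\geq0$ is equivalent to $x\in X_+$. The wedge $X_+$ is a \emph{normal cone} if there is a $c>0$ with $\norm z\leq c\norm{z+w}$ for all $z,w\in X_+$; this forces $X_+\cap-X_+=\{0\}$. The following statements are from \cite[Theorems~5.4 and~5.9]{dJJ}.

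\begin{theorem}\label{res:embedding}
Let $(j_\ct,E_\ct)$ be as in Proposition~\ref{res:existence}. Then:
\begin{enumerate}
\item $j_\ct(x)\geq0$ precisely when $x\in\overline{X_+}$, and $\ker j_\ct=\overline{X_+}\cap-\overline{X_+}$;
\item $j_\ct$ is a bipositive injection with closed range precisely when $X_+$ is a closed normal cone;
\item in that case, there is a $K>0$ such that every $x^*\in X^*$ is a difference $x_1^*-x_2^*$ of positive functionals with $\norm{x_1^*}+\norm{x_2^*}\leq K\norm{x^*}$, and every such $K$ satisfies $\norm x\leq K\norm{j_\ct(x)}$ for $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is immediate from Lemma~\ref{res:distance}. It shows that $j_\ct$ is bipositive precisely when $X_+$ is closed. For part (2), it remains to prove that $j_\ct$ is bounded below precisely when $X_+$ is a normal cone.

If $\norm x\leq C\norm{j_\ct(x)}$ for all $x$, then $\norm z\leq C\norm{j_\ct(z+w)}\leq C\norm{z+w}$ for $z,w\in X_+$. Conversely, let $X_+$ be normal with constant $c$, and suppose that $\norm{j_\ct(x)}<r$. Lemma~\ref{res:distance} for $x$ and $-x$ gives $z,w\in X_+$ with $\norm{x-z}<r$ and $\norm{x+w}<r$. Then $\norm z\leq c\norm{z+w}<2cr$, so that $\norm x<(1+2c)r$. Thus $\norm x\leq(1+2c)\norm{j_\ct(x)}$.

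For part (3), this bound and the Hahn--Banach theorem allow us to write $x^*=\eta\circ j_\ct$ with $\eta\in E_\ct^*$ and $\norm\eta\leq(1+2c)\norm{x^*}$. The decomposition $\eta=\eta^+-\eta^-$ shows that $K=2(1+2c)$ will do. Now let $K$ be any such constant, take $x\in X$, and decompose a functional $x^*$ with $\norm{x^*}\leq1$ and $x^*(x)=\norm x$. The universal property gives $\abs{x_i^*(x)}\leq\norm{x_i^*}\norm{j_\ct(x)}$ for $i=1,2$. Hence $\norm x\leq K\norm{j_\ct(x)}$.
\end{proof}

\end{document}
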